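# A short proof of the limit theorem for least squares estimators under small Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long, Shimizu and Sun proved consistency and found the limit of the least squares drift estimator for a discretely observed differential equation with small Lévy noise. We give a short, self-contained proof. The main difficulty is that the estimator depends on all the noise increments. We handle it with Jensen's inequality and the Laplace transform of a single increment. The proof uses no stopping times, Burkholder or Kunita inequalities, tightness criterion, or Hessian of the contrast function. It also needs less smoothness of the drift.

## 1. The theorem

Let $L$ be an arbitrary Lévy process in $\mathbb R^d$ with Lévy measure $\nu$. No moments are assumed. Let $\Theta$ be the closure of a bounded open convex set $\Theta_0\subset\mathbb R^p$, and let $\theta_0\in\Theta_0$. Given $b:\mathbb R^d\times\Theta\to\mathbb R^d$, consider on $[0,1]$ the equations

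$$
X_t=x_0+\int_0^t b(X_s,\theta_0)\,ds+\varepsilon L_t,
\qquad
x_t=x_0+\int_0^t b(x_s,\theta_0)\,ds .
$$

We observe $X$ at the times $t_k=k/n$. For a process $Z$ and a function $f(x,\theta)$, write

$$
\Delta_kZ=Z_{t_{k+1}}-Z_{t_k},\qquad f_k(\theta)=f(X_{t_k},\theta).
$$

All sums over $k$ run over $0\le k<n$. The *least squares estimator* $\hat\theta$ is any measurable minimiser over $\Theta$ of

$$
Q(\theta)=\sum_k\big|\Delta_kX-b_k(\theta)/n\big|^2 .
$$

Let $\mathcal C^m$ be the class of functions $f:\mathbb R^d\times\Theta\to\mathbb R^d$ that are jointly continuous together with their $\theta$-derivatives up to order $m$. Write $\dot f$ for the $d\times p$ matrix of first $\theta$-derivatives, and put

$$
I=\int_0^1\dot b(x_s,\theta_0)^{\top}\dot b(x_s,\theta_0)\,ds,
\qquad
S=\int_0^1\dot b(x_s,\theta_0)^{\top}dL_s .
$$

**Theorem.** *Suppose that $b\in\mathcal C^1$ and that $b(\cdot,\theta_0)$ is Lipschitz with constant $K$. Suppose also that for each $\theta\ne\theta_0$ there is an $s\in[0,1]$ with $b(x_s,\theta)\neq b(x_s,\theta_0)$. Let $n\to\infty$ and $\varepsilon\to0$.*

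*(i) We have $\hat\theta\to\theta_0$ in probability.*

*(ii) If moreover $b\in\mathcal C^2$ and $I$ is positive definite, then*

$$
\hat\theta-\theta_0=\varepsilon I^{-1}S+o_P(\varepsilon)+O_P(1/n).
$$

*In particular, $\varepsilon^{-1}(\hat\theta-\theta_0)\to I^{-1}S$ in probability when $n\varepsilon\to\infty$.*

This contains Theorems 2.1 and 2.2 of Long, Shimizu and Sun [1]. Their contrast is a positive multiple of $Q$, and our identifiability and definiteness conditions are their (A3) and (A4). Their (A1) and (A2) imply our regularity conditions. They require the Lipschitz bound for every $\theta$, and derivatives of polynomial growth up to order two in $x$ and order three in $\theta$.

## 2. Earlier proofs and what is new

The hard step is to control sums $\sum_k f_k(\hat\theta)\cdot\Delta_kL$. Since $\hat\theta$ depends on the whole sample, the coefficients are not adapted.

The proof in [1] has seven lemmas. For the hard step it localises by stopping times and splits $L$ into four parts. It then uses the Burkholder–Davis–Gundy inequality and a tightness criterion of Ibragimov and Has'minskii. The limit is derived from uniform convergence of the Hessian of the contrast, which is where the third $\theta$-derivative is used.

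The most direct later treatment of the hard step that we know is by Kobayashi and Shimizu [2]. They study Adams-type estimators, under different standing assumptions. Following Ogihara and Yoshida [3], they replace the tightness criterion by Morrey's inequality in $W^{1,q}(\Theta)$ with $q>p$. They keep the stopping times and the splitting of $L$. The required $q$-th moments come from the $L^q$ inequality for Brownian integrals and Kunita's inequality for compensated Poisson integrals.

Other work extends the model to state-dependent noise [4] and to semimartingale noise (see [5] and the journal version of [1]). We do not treat these extensions.

Our contribution is the proof, which simplifies three steps.

1. **The noise sums.** After the very large jumps are discarded, conditioning one increment at a time bounds an exponential moment of these sums. This treats drift, Brownian part and jumps together. Jensen's inequality then makes the bound uniform in $\theta$, in every dimension $p$.
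2. **The discretisation error.** Dominated convergence along each path replaces the additional Gronwall argument and the estimates for maxima of increments in [1, 2].
3. **The limit.** We linearise only the residual in the normal equation. No Hessian has to be studied.

The weaker hypotheses, and the expansion in (ii) with no relation between $n$ and $\varepsilon$, are by-products.

The individual devices are classical. Lemma 1 below is an elementary inequality of Garsia–Rodemich–Rumsey type [6]. Its proof averages along segments, as in the usual proof of Morrey's inequality. Much more general Orlicz versions are due to Talagrand [7] and Bednorz [8]. Linearising only the residual is standard in the generalised method of moments [9].

Beyond basic analysis and probability, we use two textbook facts. Both concern a Lévy process $L$ with *bounded jumps*.

**(F1)** For all $u\in\mathbb R^d$ we have $\mathbb E e^{u\cdot L_t}=e^{t\psi(u)}$, where $\psi$ is finite and continuous. This is the Lévy–Khintchine formula with a real argument [10, Theorem 25.17].

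**(F2)** There is a constant $C_L$ such that $\mathbb E\big|\int_0^1H_s\cdot dL_s\big|^2\le C_L\,\mathbb E\int_0^1|H_s|^2ds$ for all bounded predictable $H$. This follows from Itô's isometry, since $L$ is a linear drift plus a square-integrable Lévy martingale.

## 3. Proof

All limits are taken along an arbitrary fixed sequence of pairs $(n,\varepsilon)$ with $n\to\infty$ and $\varepsilon\to0$. For $s\in(t_k,t_{k+1}]$ put $\underline s=t_k$.

### 3.1. Two pathwise estimates

Gronwall's inequality gives $\sup_s|X_s-x_s|\le e^K\varepsilon\sup_s|L_s|$. Since $s\mapsto x_s$ is uniformly continuous,

$$
\sup_s\big(|X_s-x_s|+|X_{\underline s}-x_s|\big)\to0\quad\text{a.s.}\tag{1}
$$

Fix a closed ball $B$ whose interior contains the path of $x$. By (1), almost surely the whole path of $X$ eventually lies in $B$. Continuous functions are bounded and uniformly continuous on $B\times\Theta$.

The equation for $X$ gives

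$$
\Delta_kX=\frac{b_k(\theta_0)}n+\varepsilon\Delta_kL+r_k,
\qquad
r_k=\int_{t_k}^{t_{k+1}}\big(b(X_s,\theta_0)-b(X_{t_k},\theta_0)\big)\,ds,
$$

and

$$
\sum_k|r_k|\le K\int_0^1|X_s-X_{\underline s}|\,ds
\le\frac Kn\sup_s|b(X_s,\theta_0)|+K\varepsilon\int_0^1|L_s-L_{\underline s}|\,ds .
$$

A path of $L$ is bounded on $[0,1]$ and has at most countably many discontinuities. The last integral therefore tends to $0$ by dominated convergence, and

$$
\sum_k|r_k|=O(1/n)+o(\varepsilon)\quad\text{a.s.}\tag{2}
$$

### 3.2. The noise sums

**Lemma 1.** *Let $U\subset\mathbb R^p$ be compact and convex, with nonempty interior and diameter $D$. Let $M$ be a random real $C^1$ function on $U$ such that $\mathbb E e^{|\nabla M(\theta)|}\le A$ for every $\theta\in U$. Then*

$$
\mathbb E\sup_{\theta,\theta'\in U}|M(\theta)-M(\theta')|\le2D\,(p+\log A).
$$

*Proof.* Let $\mu$ be the uniform distribution on $U$, and put $W=\int e^{|\nabla M|}d\mu$. Fix $\theta\in U$. For $0<t\le1$, the map $v\mapsto v_t=\theta+t(v-\theta)$ sends $U$ into $U$ and has Jacobian $t^p$. By Jensen's inequality and a change of variables,

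$$
\int|\nabla M(v_t)|\,\mu(dv)\le\log\int e^{|\nabla M(v_t)|}\mu(dv)\le\log(t^{-p}W).
$$

Averaging the bound $|M(\theta)-M(v)|\le D\int_0^1|\nabla M(v_t)|\,dt$ over $v$ now gives

$$
\Big|M(\theta)-\int M\,d\mu\Big|\le D\int_0^1\log(t^{-p}W)\,dt=D\,(p+\log W).
$$

The right side does not depend on $\theta$, and $\mathbb E\log W\le\log\mathbb EW\le\log A$. The triangle inequality finishes the proof. ∎

**Lemma 2.** *Let $f\in\mathcal C^1$, and put $M_f(\theta)=\sum_kf_k(\theta)\cdot\Delta_kL$.*

*(a) We have $\sup_{\theta\in\Theta}|M_f(\theta)-M_f(\theta_0)|=O_P(1)$.*

*(b) If $\Theta$-valued random variables $\tau=\tau_{n,\varepsilon}$ tend to $\theta_0$ in probability, then*

$$
M_f(\tau)\to\int_0^1f(x_s,\theta_0)\cdot dL_s\quad\text{in probability.}
$$

*Proof.* Fix $R\ge1$. In $M_f$ and in the limiting integral, replace $f(x,\theta)$ by $f(x,\theta)\mathbf 1_B(x)$, and delete from $L$ its jumps of size greater than $R$. Leave $X$ and $\tau$ unchanged. This alters the quantities in the lemma only on an event of probability at most

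$$
\mathbb P(X\text{ leaves }B)+\nu(\{|z|>R\}).
$$

The first term tends to $0$ by (1), and the second is arbitrarily small for large $R$. So it suffices to prove the lemma after this replacement, for each fixed $R$.

Now $f$ and $\dot f$ are bounded, and $L$ has bounded jumps. Let $(\mathcal F_t)$ be the filtration of the original noise. The process $X$ is adapted to it, and the truncated $L$ is still an $(\mathcal F_t)$-Lévy process.

Fix $\theta\in\Theta$ and $w\in\{-1,1\}^p$. Then

$$
w\cdot\nabla M_f(\theta)=\sum_ku_k\cdot\Delta_kL,\qquad u_k=\dot f_k(\theta)w .
$$

Each $u_k$ is $\mathcal F_{t_k}$-measurable and lies in a fixed bounded set. By (F1) there is thus a constant $c$, independent of $n,\varepsilon,k,\theta,w$, such that

$$
\mathbb E\big[e^{u_k\cdot\Delta_kL}\,\big|\,\mathcal F_{t_k}\big]=e^{\psi(u_k)/n}\le e^{c/n}.
$$

Conditioning successively for $k=n-1,\dots,0$ gives $\mathbb E e^{w\cdot\nabla M_f(\theta)}\le e^c$. Every $y\in\mathbb R^p$ satisfies $|y|\le\max_w w\cdot y$. Summing over $w$ therefore gives $\mathbb E e^{|\nabla M_f(\theta)|}\le2^pe^c$.

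For $\delta>0$, apply Lemma 1 on $U_\delta=\{\theta\in\Theta:|\theta-\theta_0|\le\delta\}$. This yields

$$
\mathbb E\sup_{\theta\in U_\delta}|M_f(\theta)-M_f(\theta_0)|\le C\delta,
\qquad C=4(p+p\log2+c).\tag{3}
$$

Taking $\delta=\operatorname{diam}\Theta$ proves (a).

For (b), the bound (3) and Markov's inequality give, for all $\eta,\delta>0$,

$$
\mathbb P\big(|M_f(\tau)-M_f(\theta_0)|>\eta\big)\le\mathbb P(|\tau-\theta_0|>\delta)+C\delta/\eta .
$$

As $\delta$ is arbitrary, $M_f(\tau)-M_f(\theta_0)\to0$ in probability. Finally,

$$
M_f(\theta_0)-\int_0^1f(x_s,\theta_0)\cdot dL_s
=\int_0^1\big(f(X_{\underline s},\theta_0)-f(x_s,\theta_0)\big)\cdot dL_s .
$$

The integrand is predictable and bounded by a constant, and it tends to $0$ almost surely by (1). By (F2) and dominated convergence, the integral tends to $0$ in mean square. ∎

### 3.3. Consistency

We return to the original $L$. Put $g_k=b_k(\hat\theta)-b_k(\theta_0)$. The $k$-th residual $\Delta_kX-b_k(\theta)/n$ equals $\varepsilon\Delta_kL+r_k$ at $\theta_0$, and $\varepsilon\Delta_kL+r_k-g_k/n$ at $\hat\theta$. Expanding the squares in $Q(\hat\theta)\le Q(\theta_0)$ gives

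$$
\frac1n\sum_k|g_k|^2\le2\varepsilon\big(M_b(\hat\theta)-M_b(\theta_0)\big)+2\sum_kg_k\cdot r_k .
$$

The right side is $o_P(1)$ by Lemma 2(a) and (2). By (1) and uniform continuity, the left side is $F(\hat\theta)+o(1)$ almost surely, where

$$
F(\theta)=\int_0^1|b(x_s,\theta)-b(x_s,\theta_0)|^2\,ds .
$$

Hence $F(\hat\theta)\to0$ in probability.

The integrand of $F$ is jointly continuous. So $F$ is continuous, and by identifiability it is positive for $\theta\ne\theta_0$. It is therefore bounded away from $0$ on each compact set $\{\theta\in\Theta:|\theta-\theta_0|\ge\delta\}$ with $\delta>0$. This proves (i).

### 3.4. The limit

By (i), $\hat\theta$ lies in the open set $\Theta_0$ with probability tending to $1$. On that event $\nabla Q(\hat\theta)=0$, that is,

$$
\sum_k\dot b_k(\hat\theta)^{\top}\big(\varepsilon\Delta_kL+r_k-g_k/n\big)=0 .
$$

Put $h=\hat\theta-\theta_0$. Since $g_k=\int_0^1\dot b_k(\theta_0+uh)\,h\,du$, this equation reads

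$$
Jh=\varepsilon\sum_k\dot b_k(\hat\theta)^{\top}\Delta_kL+\sum_k\dot b_k(\hat\theta)^{\top}r_k,\tag{4}
$$

where

$$
J=\int_0^1\!\!\int_0^1\dot b(X_{\underline s},\hat\theta)^{\top}\,\dot b(X_{\underline s},\theta_0+uh)\,du\,ds .
$$

Each column of $\dot b$ belongs to $\mathcal C^1$. By Lemma 2(b) with $\tau=\hat\theta$, the first sum in (4) is $S+o_P(1)$. By (2), the second sum is $O_P(1/n)+o_P(\varepsilon)$.

By (1), part (i) and uniform continuity, $J\to I$ in probability. So $J$ is invertible with probability tending to $1$, and $J^{-1}=I^{-1}+o_P(1)$. Solving (4) gives

$$
h=\varepsilon I^{-1}S+o_P(\varepsilon)+O_P(1/n).
$$

This proves (ii). ∎

**Remark.** The term $O_P(1/n)$ cannot be dropped. Take $d=p=1$, $b(x,\theta)=\theta x$, $x_0=1$, $\theta_0\ne0$ and $L=0$. Then $S=0$, while for large $n$

$$
\hat\theta=n(e^{\theta_0/n}-1)=\theta_0+\frac{\theta_0^2}{2n}+O(n^{-2}).
$$
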